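\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[comma,authoryear]{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\PROB{{\mathbb P}}
\def\EXP{{\mathbb E}}
\def\IND{{\mathbb I}}
\def\F{{\cal F}}
\def\G{{\cal G}}
\def\Hc{{\cal H}}
\def\M{{\cal M}}
\def\Nc{{\cal N}}
\def\Sc{{\cal S}}
\def\Lc{{\cal L}}
\def\Rc{{\cal R}}
\def\Ec{{\cal E}}
\def\ii{{\rm i}}
\def\KL{{\rm KL}}
\def\TV{{\rm TV}}
\def\eps{\varepsilon}

\begin{document}
\begin{titlepage}
\thispagestyle{empty}
\setcounter{page}{0}

\title{Dimension reduction and the value of interaction in nonparametric regression with privatised data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how far structural assumptions relieve the curse of dimensionality in regression under $\alpha$-local differential privacy. Let the regression function on $\R^d$ be a sum of $\beta$-smooth functions, each depending only on the projection onto an unknown member of a given family of subspaces. Suppose that the subspaces have dimension at most $k$ and that their union has dimension $s$. Without privacy the problem is $k$-dimensional. Our main result is that the private minimax rate is $(n\alpha^2)^{-2\beta/(2\beta+D)}$ with $D=\max(s,2k)$, up to logarithmic factors. The design density is unknown, and the loss is taken over an interior cube, or over the whole support when $4\beta\le D$. Thus dimension reduction survives for additive models but fails for index models, where $s=d$. For non-interactive mechanisms we find the exact rate, with $D=d+k$, for $k$-index models and for a wide range of compositional models. Interaction therefore improves the rate for $k$-index models by a power of $n$ whenever $k<d$. The same effective dimensions govern binary classification.
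\end{abstract}

\noindent
{\sc AMS Classification}: 62G08, 62C20, 68P27.

\noindent
{\sc Key words and phrases}: regression estimate, classification, local differential privacy, minimax rate, multi-index model, interactive mechanism
\end{titlepage}

\section{Introduction}

Sensitive data are increasingly collected from people who do not wish to trust the collector. Local differential privacy \citep{warner,dwork,klnrs} meets this need by having every individual randomise their own record before sending it. The statistical price is well understood in many classical problems \citep{djw}, and it is particularly high in nonparametric ones.

For regression the subject was opened by \citet{bgw}. They constructed a strongly universally consistent private estimate and conjectured that $n^{-1/(d+1)}$ is the optimal rate for Lipschitz functions of $d$ variables. \citet{gk} proved that for H\"older exponent $\beta\le1$ the minimax rate at privacy level $\alpha\le 1$ is $(n\alpha^2)^{-\beta/(\beta+d)}$, for designs with bounded support. This is the classical rate in dimension $2d$. The same doubling occurs in density estimation \citep{bdks} and in classification \citep{bb19}. Such rates are of little use beyond a few dimensions.

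The classical remedy is to assume structure. According to the dimensionality reduction principle of \citet{stone85}, a regression function built from functions of $k$ variables can be estimated at the $k$-dimensional rate, however large $d$ may be. The principle holds for additive models, for projection pursuit and index models \citep{chen91,ny,gl}, and for the compositional models that are used to explain the performance of neural networks \citep{hm,bk,sh}. It is natural to hope that under local privacy it persists with $k$ replaced by $2k$. We know of no work that decides this. Index models have been studied in the central model of privacy \citep{xzc}. The general bounds of \citet{cr} for the local model differ by the logarithm of the size of the model, which here is a power of $n$.

A second question is whether it helps to let the mechanism depend on earlier messages. It does for certain learning problems \citep{klnrs,df}, for testing \citep{bb20} and for quadratic functionals \citep{brs}. For the estimation of a whole smooth function, the rates in \citet{djw}, \citet{bdks}, \citet{gk} and \citet{lch} are all attained without interaction.

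In this paper we answer both questions. Call $D$ the \emph{effective dimension} of a problem if its minimax rate has exponent $2\beta/(2\beta+D)$. For a model generated by an arbitrary family of subspaces we show that
\[
D=\max(s,2k),
\]
where $k$ is the largest dimension of a subspace in the family and $s$ is the dimension of their union. In particular, for $d\ge2$, \emph{a private single-index model is as hard as a non-private model with no structure at all}. For non-interactive mechanisms, $k$-index and compositional models have $D=d+k$. To our knowledge this gives the first polynomial gap between the two kinds of mechanism for $L_2$-estimation of a smooth regression function.

The closest earlier result is due to \citet{acst22}. They consider a mean vector in $\R^N$ supported on an unknown block of $K$ consecutive coordinates, and show that the private sample complexity is proportional to $N+K^2$ with interaction and to $NK$ without, up to logarithms. Our exponents have the same form, with Fourier coefficients in the role of coordinates. However, the supports arising here overlap heavily, and in general they are far too numerous to be tested one at a time. In addition, an unknown design density spreads the signal over all frequencies. We handle the first difficulty with the precision sampling idea of \citet{ako}, and the second with a greedy iteration in the style of \citet{fw} and \citet{jones}. The lower bounds use the factorisation of private transcripts, as in \citet{dr} and \citet{acst23}. One of them averages over nearly orthogonal functions, as is customary for statistical queries \citep{blum,svwx}. The non-interactive bound rests on the Fourier slice identity.

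Section~\ref{Sec:Prelim} sets out the models and the privacy constraints. Section~\ref{Sec:Main} describes the estimates and states the results for regression, and Section~\ref{Sec:Class} treats classification. The proofs are in Section~\ref{Sec:Proofs}.

\section{Preliminaries}
\label{Sec:Prelim}

\subsection{Background and non-private setting}

Let $U=[-1,1]^d$ and $U_0=[-1/2,1/2]^d$, and let $\lambda$ be the uniform distribution on $U$. The raw data are $n$ independent copies of $(X,Y)\in U\times[-1,1]$. Write $\mu$ for the distribution of $X$ and $m(x)=\EXP[Y\mid X=x]$. Unless stated otherwise, $\mu$ is unknown and satisfies
\begin{equation}
\label{dens}
\kappa^{-1}\le d\mu/d\lambda\le\kappa
\end{equation}
for a known $\kappa\ge1$. The density need not be continuous. The loss on a set $A$ is
\[
\Lc_A(m,\tilde m)=\int_A\{m(x)-\tilde m(x)\}^2\mu(dx).
\]
For $A=U$ this is the excess prediction risk. For $A=U_0$ it is an interior loss, as in \citet{stone82}.

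Let $\beta>0$ and $\ell=\lceil\beta\rceil-1$. For $f:\R^d\to\R$, let $\|f\|_\beta$ be the smallest $L$ such that the derivatives satisfy $\|f^{(j)}(x)\|\le L$ for $0\le j\le\ell$ and $\|f^{(\ell)}(x)-f^{(\ell)}(x')\|\le L|x-x'|^{\beta-\ell}$. Fix $L>0$. For a linear subspace $V$ with orthogonal projection $P_V$, put
\[
\Hc(V)=\{f:\|f\|_\beta\le L,\ f=f\circ P_V\}.
\]
Given an integer $\nu\ge1$ and a family $\G$ of subspaces of $\R^d$, our model is
\[
\M=\M(\G)=\{f_1+\dots+f_\nu:\ f_j\in\Hc(V_j),\ V_j\in\G\}.
\]
Let $k=\max_{V\in\G}\dim V\ge1$. Let $N(R)$ be the least number of unit balls that cover $\{\xi\in\bigcup_{V\in\G}V:|\xi|\le R\}$, and assume that
\begin{equation}
\label{box}
N(R)\asymp R^s\qquad(R\ge1).
\end{equation}
Thus $s\in[k,d]$ is the box dimension of the union of the subspaces. The coordinate subspaces of dimension $k$ give additive models with interactions of order $k$, and $s=k$. The family $\G_{d,k}$ of all $k$-dimensional subspaces gives the $k$-index model $m(x)=g(Bx)$ when $\nu=1$, and projection pursuit when $\nu>1$; here $s=d$.

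Let $H(\eps,\F)$ be the logarithm of the $\eps$-covering number of a class $\F$ in the supremum norm on $U$. A H\"older ball on a bounded subset of $\R^k$ has entropy $O(\eps^{-k/\beta})$ \citep{kt}, and discretising the subspaces adds only $O(\log(1/\eps))$. Hence $H(\eps,\M)=O(\eps^{-k/\beta})$. As a result the non-private minimax rate is $n^{-2\beta/(2\beta+k)}$, whatever the value of $s$; compare \citet[Chapter~22]{gkkw}.

\subsection{Local differential privacy}

In a \emph{sequentially interactive} mechanism, individual $i$ draws a message $Z_i$ from a distribution $Q_i(\cdot\mid X_i,Y_i,Z_0,\dots,Z_{i-1})$ on a standard Borel space. Here $Z_0$ is a public random seed, independent of the data. The mechanism is $\alpha$-locally differentially private ($\alpha$-LDP) if changing $(X_i,Y_i)$ changes the probability under $Q_i$ of any event by a factor of at most $e^\alpha$. It is \emph{non-interactive} if $Q_i$ does not depend on $Z_1,\dots,Z_{i-1}$.

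Let $Q_0$ be the law of the transcript $Z=(Z_0,\dots,Z_n)$ when all records equal some fixed value. Given data $(x_i,y_i)_{i\le n}$, the transcript has $Q_0$-density
\begin{equation}
\label{fact}
\prod_{i=1}^n q_i(z,x_i,y_i),\qquad e^{-\alpha}\le q_i\le e^{\alpha}.
\end{equation}
For non-interactive mechanisms, $q_i$ depends on $z$ only through $(z_0,z_i)$. The form \eqref{fact} also holds for $\alpha$-LDP \emph{fully interactive} protocols with discrete messages, in which individuals may speak repeatedly \citep{jmnr,dr}: one collects the factors belonging to each speaker. Our interactive lower bounds use only \eqref{fact}, so they cover these protocols too.

For a class $\F$, define
\[
\Rc^{\rm I}_n(\F,A)=\inf\ \sup\ \EXP\,\Lc_A(m,\tilde m).
\]
The infimum is over sequentially interactive $\alpha$-LDP mechanisms and estimates $\tilde m$ based on $Z$. The supremum is over distributions satisfying \eqref{dens} with $m\in\F$. Define $\Rc^{\rm NI}_n(\F,A)$ in the same way with non-interactive mechanisms. Throughout, $0<\alpha\le1$, $n\alpha^2\ge2$ and
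\[
\psi_n(D)=(n\alpha^2)^{-2\beta/(2\beta+D)}.
\]
Positive constants $c,C,\dots$ may depend on $d$, $\beta$, $\kappa$ and the class, but never on $n$ or $\alpha$.

\section{Our estimation methods and their rates of convergence}
\label{Sec:Main}

The interactive method is built from randomised response. Given a real function $F$ with $|F|\le b_0$, an individual sends $Z_i\in\{-1,1\}$ with
\[
\PROB\{Z_i=1\mid X_i,Y_i\}=\tfrac12\{1+\tanh(\alpha/2)F(X_i,Y_i)/b_0\}.
\]
This is $\alpha$-LDP. By Hoeffding's inequality, for $\eta\le1\le\Gamma$, a group of
\begin{equation}
\label{cost}
C\,\Gamma/(\alpha\eta)^2
\end{equation}
fresh individuals estimates $\EXP F(X,Y)$ to within $\eta$ with probability at least $1-e^{-\Gamma}$, where $C$ depends on $b_0$. We call this \emph{measuring} $\EXP F$ to accuracy $\eta$. For complex $F$ we measure the real and imaginary parts separately.

The estimate is improved in steps. Each step takes two rounds and measures Fourier coefficients of the current residual. In the first round every frequency is assigned a random accuracy, usually a crude one, and the frequencies whose coefficients stand out are marked. In the second round we measure accurately, but only at the marked frequencies and near a few subspaces that pass through many of them. The estimate then moves towards the member of $\M$ that appears best correlated with the residual. The details are in Lemma~\ref{search} and in the proof of the following theorem, which is our main result.

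\begin{theorem}
\label{main}
Let $\G$ satisfy \eqref{box} and put $D=\max(s,2k)$. For every $\beta>0$,
\[
c\,\psi_n(D)\le\Rc^{\rm I}_n(\M,U_0)\le C\{\log(n\alpha^2)\}^{4d+11}\psi_n(D).
\]
If $4\beta\le D$, then the same bounds hold for $\Rc^{\rm I}_n(\M,U)$.

The lower bounds hold for uniform design and for every mechanism of the form \eqref{fact}. The upper bounds are attained with one bit per individual and $O(\log(n\alpha^2))$ rounds. If $\mu$ is known, two rounds suffice for the bound on $U_0$.
\end{theorem}

The effective dimension equals $2k$, its value when the subspaces are known, if and only if $s\le2k$. This includes all additive models, even with dependent covariates of unknown distribution. It also includes $k$-index models with $k\ge d/2$. For $k\le d/2$, on the other hand, the exponent for $k$-index models does not depend on $k$.

Some restriction on $\beta$ is needed when the loss extends to the boundary.

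\begin{proposition}
\label{boundary}
For $2\le k\le d-2$,
\[
\Rc^{\rm I}_n(\M(\G_{d,k}),U)\ge c\,(n\alpha^2)^{-1+(d+k-1)/(2\beta+2d)}.
\]
For all large $\beta$ this exceeds $\psi_n(\max(d,2k))$ by a power of $n\alpha^2$.
\end{proposition}

Our non-interactive mechanism is a higher-order version of that of \citet{bgw}. Split $U$ into $2^{jd}$ equal cubes, and consider the functions that are polynomials of degree at most $2\ell$ on each cube. Rescaling one fixed basis to every cube gives an $L_2(\lambda)$-orthonormal basis of this space. Let $\Phi_j(x)$ be the vector of basis functions; its $\ell_1$-norm is at most $C_02^{jd/2}$. At level $j$, individual $i$ sends
\begin{equation}
\label{mech}
W_{i,j}=\Phi_j(X_i)+\sigma_j\zeta_{i,j},\quad Z_{i,j}=Y_i\Phi_j(X_i)+\sigma_j\zeta'_{i,j},\quad\sigma_j=4C_02^{jd/2}/\alpha_j,
\end{equation}
where the noise vectors have independent entries with density $e^{-|t|}/2$. The $\ell_1$-sensitivity of level $j$ is at most $4C_02^{jd/2}$. Hence sending several levels is $\alpha$-LDP when $\sum_j\alpha_j\le\alpha$. The estimate minimises an unbiased estimate of the squared error over a finite set of functions.

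\begin{theorem}
\label{nonint}
Let $1\le k\le d$ and $\beta>0$, and let $\F$ be a class such that
\begin{itemize}
\item[(a)] $\sup_{f\in\F}\|f\|_\beta<\infty$;
\item[(b)] $H(\eps,\F)\le C\eps^{-k/\beta}$ for $0<\eps\le1$;
\item[(c)] for some $L>0$, every function in $\Hc(V)$, $V\in\G_{d,k}$, agrees on $U$ with a member of $\F$.
\end{itemize}
Then, for $A=U_0$ and for $A=U$,
\[
c\,\psi_n(d+k)\le\Rc^{\rm NI}_n(\F,A)\le C\,\psi_n(d+k),\qquad\Rc^{\rm I}_n(\F,A)\ge c\,\psi_n(\max(d,2k)).
\]
If $2\beta<d+k$, the upper bound holds uniformly over all distributions $\mu$ on $U$, without \eqref{dens}.
\end{theorem}

The theorem applies to $\M(\G_{d,k})$. For $\beta\ge1$ it also applies to the functions
\[
m(x)=g\Bigl(\sum_{j=1}^d u_{1j}(x_j),\dots,\sum_{j=1}^d u_{kj}(x_j)\Bigr),
\]
with $g$ and the $u_{ij}$ in $\beta$-H\"older balls. More generally, it applies to any fixed scheme for composing $\beta$-smooth functions of at most $k$ variables with sums and linear maps, provided that (a) and (c) hold. Condition (b) is then automatic, because approximation errors at the nodes propagate through Lipschitz maps. The dimension-free rates of \citet{hm}, \citet{bk} and \citet{sh} thus have no locally private counterpart for classes that contain the index models.

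The table collects some effective dimensions, for $d\ge2$.
\begin{center}
\begin{tabular}{lccc}
\hline
Model & No privacy & Interactive & Non-interactive\\
\hline
Unrestricted & $d$ & $2d$ & $2d$\\
Single index, projection pursuit & $1$ & $d$ & $d+1$\\
$k$ indices & $k$ & $\max(d,2k)$ & $d+k$\\
Additive, order $k$ & $k$ & $2k$ & \\
Single index, $t\ge2$ nonzero entries & $1$ & $t$ & \\
\hline
\end{tabular}
\end{center}
For example, take a Lipschitz single-index model with $d=10$ and fixed $\alpha$. The prediction risk is of order $n^{-2/3}$ without privacy, and $n^{-1/2}$ with privacy if the direction is known. If it is unknown, the risk is $n^{-1/6}$ up to logarithms with interaction, and $n^{-2/13}$ without.

The exponents can be understood as follows. Accuracy $\eps=R^{-\beta}$ involves the frequencies up to $R$. About $R^s$ of them are available to the model, and any one function uses about $R^k$. By \eqref{cost}, measuring $R^k$ known coefficients to accuracy $\eps R^{-k/2}$ takes $R^{2k}/(\alpha\eps)^2$ individuals. Finding them takes $R^s/(\alpha\eps)^2$. Indeed, if the signal is spread over $K$ coefficients, it is enough to inspect a fraction $1/K$ of the frequencies to accuracy $\eps K^{-1/2}$, and this cost does not depend on $K$. A non-interactive mechanism cannot use the outcome of such a search. For index models it must in effect measure all $R^d$ coefficients to accuracy $\eps R^{-k/2}$.

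Several points remain open. We have not optimised the logarithm in Theorem~\ref{main}. We do not determine the interactive rate on $U$ when $4\beta>D$, the interactive rate for nonlinear compositions, or the two blank entries of the table. Our estimates use $\beta$ and search over large finite sets, and we make no claim of computational efficiency.

\section{Consequences in classification}
\label{Sec:Class}

Now let $Y\in\{-1,1\}$. The Bayes rule $g^*$ equals $1$ where $m>0$ and $-1$ elsewhere. The excess error probability of a rule $g$ on a set $A$ is
\begin{align*}
\Ec_A(g)&=\PROB\{g(X)\ne Y,X\in A\}-\PROB\{g^*(X)\ne Y,X\in A\}\\
&=\int_A\IND_{\{g\ne g^*\}}|m|\,d\mu;
\end{align*}
see \citet[Theorem~2.2]{dgl}. Although a rule needs only the sign of $m$, the effective dimensions are unchanged.

\begin{theorem}
\label{class}
Theorems~\ref{main} and~\ref{nonint} remain valid for the minimax value of $\EXP\,\Ec_A(g)$, with each bound replaced by its square root. The upper bounds are attained by the sign of the regression estimate.
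\end{theorem}

Thus, up to logarithms, classification in a $k$-index model has exponent $\beta/(2\beta+\max(d,2k))$ with interaction and $\beta/(2\beta+d+k)$ without. For $k=d$ both reduce to the exponent of \citet{bb19} in the absence of a margin condition.

\section{Proofs and auxiliary results}
\label{Sec:Proofs}

The lower bounds use three lemmas. For $|f|\le1$, let $P_f$ be the law of the transcript when $X\sim\lambda$, $Y\in\{-1,1\}$ and $m=f$. Write $\EXP_f$ for the corresponding expectation and $\langle\cdot,\cdot\rangle$ for the inner product of $L_2(\lambda)$.

\begin{lemma}
\label{kl}
For a mechanism of the form \eqref{fact} there are functions $b_i=b_i(Z,\cdot)$ on $U$, with $|b_i|\le4\alpha$, such that for all $f,f'$,
\[
\KL(P_f,P_{f'})\le\sum_{i=1}^n\EXP_f\langle b_i,f-f'\rangle^2.
\]
If the mechanism is non-interactive, the right-hand side is at most $e\sum_i\EXP_{Q_0}\langle b_i,f-f'\rangle^2$.
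\end{lemma}

\begin{proof}
Let $\bar q_{i,f}(z)\in[e^{-\alpha},e^\alpha]$ be the mean of $q_i(z,X,Y)$ when $m=f$. Then $P_f$ has density $\prod_i\bar q_{i,f}$. Put $b_i(z,x)=e^\alpha\{q_i(z,x,1)-q_i(z,x,-1)\}/2$. We have $|b_i|\le e^\alpha\sinh\alpha\le4\alpha$ and
\[
\bar q_{i,f}-\bar q_{i,f'}=e^{-\alpha}\langle b_i,f-f'\rangle.
\]
The ratio $t_i=\bar q_{i,f'}/\bar q_{i,f}$ satisfies $\EXP_ft_i=1$, because it is the likelihood ratio for changing the distribution of record $i$ alone. Since $-\log t\le(1-t)+(1-t)^2/t$,
\[
\KL(P_f,P_{f'})=-\sum_i\EXP_f\log t_i\le\sum_i\EXP_f\frac{(\bar q_{i,f}-\bar q_{i,f'})^2}{\bar q_{i,f}\,\bar q_{i,f'}}\le\sum_i\EXP_f\langle b_i,f-f'\rangle^2.
\]
In the non-interactive case $b_i$ is a function of $(Z_0,Z_i)$. The law of this pair under $P_f$ has density $\bar q_{i,f}\le e$ with respect to its law under $Q_0$.
\end{proof}

Fix a smooth function $\varphi_0$ on $\R^k$, supported in the open unit ball, with $\varphi_0(0)\ne0$. Put $\varphi=\Delta^d\varphi_0$, where $\Delta$ is the Laplacian; then $\varphi\not\equiv0$. For $R\ge8$ let $u_1,\dots,u_M$ be the points of $(2\Z)^k$ of norm at most $R/4$, so that $M\asymp R^k$. For a $k\times d$ matrix $B$ with orthonormal rows, let
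\[
\varphi_{B,j}(x)=\varphi(RBx-u_j).
\]
For fixed $B$ these functions have disjoint supports.

\begin{lemma}
\label{bessel}
Let $b$ be a function on $U$ with $|b|\le1$.
\begin{itemize}
\item[(i)] If the points $\xi_j\in\R^d$ are $1$-separated, then $\sum_j\langle b,\cos(\xi_j\cdot x)\rangle^2\le C$.
\item[(ii)] For every $B$, $\sum_j\langle b,\varphi_{B,j}\rangle^2\le CR^{-k}$.
\item[(iii)] If $B$ has the rotation-invariant distribution, then $\EXP_B\sum_j\langle b,\varphi_{B,j}\rangle^2\le CR^{-d}$.
\end{itemize}
\end{lemma}

\begin{proof}
Extend $b$ by zero, and let hats denote Fourier transforms.

(i) Take a Schwartz function $\chi_0$ equal to $1$ on $U$. Since $b=b\chi_0$, the Cauchy--Schwarz inequality gives $|\hat b(\xi_j)|^2\le C\int|\hat b(\eta)|^2|\hat\chi_0(\xi_j-\eta)|\,d\eta$. The sum $\sum_j|\hat\chi_0(\xi_j-\eta)|$ is bounded uniformly in $\eta$, so the claim follows from Plancherel's theorem.

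(ii) Let $h(t)=\int_{\ker B}b(B^Tt+y)\,dy$ for $t\in\R^k$. Then $\|h\|_2\le C$ and
\[
\langle b,\varphi_{B,j}\rangle=2^{-d}\int h(t)\varphi(Rt-u_j)\,dt.
\]
The functions $\varphi(Rt-u_j)$ are orthogonal, with squared norms $CR^{-k}$. Apply Bessel's inequality.

(iii) Write $h=h_0+h_1$, where $\hat h_0=\hat h\,\IND_{\{|\eta|\le R\}}$. Integration by parts gives
\[
\int h_0(t)\varphi(Rt-u_j)\,dt=R^{-2d}\int\Delta^dh_0(t)\,\varphi_0(Rt-u_j)\,dt.
\]
Bessel's inequality, applied to $\Delta^dh_0$ and to $h_1$, now yields
\begin{align*}
\sum_j\langle b,\varphi_{B,j}\rangle^2&\le CR^{-k}\int_{\R^k}|\hat h(\eta)|^2\min(1,|\eta|/R)^{4d}\,d\eta\\
&\le CR^{-d}\int_{\R^k}|\hat b(B^T\eta)|^2|\eta|^{d-k}\,d\eta.
\end{align*}
Here we used $\hat h(\eta)=\hat b(B^T\eta)$. For random $B$, the point $B^T\eta$ is uniform on the sphere of radius $|\eta|$ in $\R^d$. In polar coordinates, the mean of the last integral is therefore a constant times $\int_{\R^d}|\hat b|^2\le C$.
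\end{proof}

\begin{lemma}
\label{lower}
Consider any of the following cases:
\begin{itemize}
\item[(i)] a mechanism of the form \eqref{fact}, the class $\bigcup_{V\in\G}\Hc(V)$, and $D'=s$;
\item[(ii)] a mechanism of the form \eqref{fact}, the class $\Hc(V)$ with $\dim V=k$, and $D'=2k$;
\item[(iii)] a non-interactive mechanism, the class $\bigcup_{V\in\G_{d,k}}\Hc(V)$, and $D'=d+k$.
\end{itemize}
Then every estimate $\tilde m$ and every rule $g$ satisfy
\[
\sup_f\EXP_f\Lc_{U_0}(f,\tilde m)\ge c\,\psi_n(D'),\qquad\sup_f\EXP_f\Ec_{U_0}(g)\ge c\,\psi_n(D')^{1/2},
\]
where $f$ ranges over the members of the class with $|f|\le1$.
\end{lemma}

\begin{proof}
We use Assouad's argument. Let $f_\theta=\sum_{j\le M}\theta_jf_j$ for $\theta\in\{-1,1\}^M$, where the $f_j$ have disjoint supports. Let $\theta^j$ be $\theta$ with entry $j$ reversed. On $A\cap\{f_j\ne0\}$, the losses of any estimate at $\theta$ and at $\theta^j$ add up to at least $2\int_Af_j^2\,d\lambda$. The excess errors of any rule there add up to $\int_A|f_j|\,d\lambda$. Consequently, if the average of $\TV(P_{f_\theta},P_{f_{\theta^j}})$ over $\theta$ and $j$ is at most $1/2$, then
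\begin{equation}
\label{assouad}
\max_\theta\EXP\,\Lc_A\ge\frac M2\min_j\int_Af_j^2\,d\lambda,\qquad\max_\theta\EXP\,\Ec_A\ge\frac M4\min_j\int_A|f_j|\,d\lambda.
\end{equation}
Take $R=8(n\alpha^2)^{1/(2\beta+D')}$ and $\eps=c_0R^{-\beta}$, with $c_0$ small. Then
\begin{equation}
\label{scale}
n\alpha^2\eps^2\le c_0^2R^{D'},\qquad\eps^2\asymp\psi_n(D').
\end{equation}
Each function below has $j$th derivative bounded by $C\eps R^j$ for $j\le\ell+1$. It therefore has $\|\cdot\|_\beta\le Cc_0\le\min(1,L)$ and belongs to the class.

(i) By \eqref{box}, the union of the subspaces contains at least $cR^s$ points of norm at most $R$ that are $1$-separated. Average over these points and use Lemmas~\ref{kl} and~\ref{bessel}(i). We find one of them, $\xi$, for which $f_1=\eps\cos(\xi\cdot x)$ satisfies
\[
\KL(P_0,P_{\pm f_1})\le\sum_i\EXP_0\langle b_i,f_1\rangle^2\le Cn\alpha^2\eps^2R^{-s}\le Cc_0^2.
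\]
By Pinsker's inequality, $\TV(P_{f_1},P_{-f_1})\le1/2$ for small $c_0$. Since $\sin t/t\in[-1/4,1]$,
\[
\int_{U_0}|\cos(\xi\cdot x)|\,dx\ge\int_{U_0}\cos^2(\xi\cdot x)\,dx=\frac12\Bigl(1+\prod_{i=1}^d\frac{\sin\xi_i}{\xi_i}\Bigr)\ge\frac38.
\]
Apply \eqref{assouad} with $M=1$.

(ii) Let $B$ have row space $V$, and put $f_j=\eps\varphi_{B,j}$. On the support of $f_j$ we have $|Bx|\le3/8$, and $U_0$ contains the ball of radius $1/2$. Hence $\int_{U_0}|f_j|^p\,d\lambda\ge c\,\eps^pR^{-k}$ for $p=1,2$. By Lemmas~\ref{kl} and~\ref{bessel}(ii), for every $\theta$,
\[
\frac1M\sum_j\KL(P_{f_\theta},P_{f_{\theta^j}})\le Cn\alpha^2\eps^2R^{-2k}\le Cc_0^2.
\]
The inequalities of Pinsker and Jensen show that \eqref{assouad} applies.

(iii) With the same $f_j$, the second part of Lemma~\ref{kl} gives, for every $\theta$,
\[
\frac1M\sum_j\KL(P_{f_\theta},P_{f_{\theta^j}})\le\frac{4e\,\eps^2}{M}\sum_i\EXP_{Q_0}\sum_j\langle b_i,\varphi_{B,j}\rangle^2.
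\]
The measure $Q_0$ depends on neither $\theta$ nor $B$. By Lemma~\ref{bessel}(iii), the mean of the right-hand side over $B$ is at most $Cn\alpha^2\eps^2R^{-d-k}\le Cc_0^2$. Choose a $B$ for which it does not exceed its mean, and conclude as in (ii).
\end{proof}

The upper bound in Theorem~\ref{main} uses two further lemmas. For a vector $v=(v_\xi)$ and a set $T$ of indices, write $|v|_T=(\sum_{\xi\in T}|v_\xi|^2)^{1/2}$. We drop the subscript when $T$ contains all indices.

\begin{lemma}
\label{search}
Let $\Xi$ be a finite set, and let $v_\xi=\EXP F_\xi(X,Y)$, $\xi\in\Xi$, for given complex functions with $|F_\xi|\le b_0$. Let $\Sc$ be a family of subsets of $\Xi$, each of size at most $K$. Let $0<\eta\le\min(\omega,1)$ and $0<\delta\le1$, and put $\Gamma=\log(16|\Xi||\Sc|/\delta)$. There is a two-round $\alpha$-LDP procedure that takes one bit from each of at most
\[
C\,\Gamma^3\,\frac{\omega^2}{\eta^2}\cdot\frac{|\Xi|+K^2}{\alpha^2\eta^2}
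\]
individuals, where $C$ depends only on $b_0$, and returns a vector $\tilde v$ with the following property. If $|v|_{\Xi\setminus S_0}\le\omega$ for some $S_0\in\Sc$, then with probability at least $1-\delta$,
\[
\max_{S\in\Sc}|\tilde v-v|_S\le6\eta.
\]
\end{lemma}

\begin{proof}
We may assume that $K$ is an integer with $1\le K\le|\Xi|$. Put
\[
h=\lceil\omega^2/\eta^2\rceil,\qquad H=20h\Gamma,\qquad\vartheta=\eta^2/H.
\]

\noindent{\it The procedure.} Draw independent public variables $\tau_\xi$, uniform on $\{1/K,2/K,\dots,1\}$. Stop if $\sum_\xi1/\tau_\xi>3\Gamma|\Xi|$. In the first round, measure each $v_\xi$ to accuracy $\sqrt{\vartheta\tau_\xi}$. Mark $\xi$ if the measurement has modulus at least $2\sqrt{\vartheta\tau_\xi}$.

Next, look for a union $\Omega_0$ of at most $3h+1$ members of $\Sc$ with two properties: fewer than $3hH$ marked points lie outside $\Omega_0$, and $S\setminus\Omega_0$ contains fewer than $H$ marked points for every $S\in\Sc$. Stop if there is no such union. Otherwise let $\Omega$ consist of $\Omega_0$ and all marked points. In the second round, measure $v_\xi$ to accuracy $\eta/\sqrt K$ for each $\xi\in\Omega$, and call the result $\tilde v_\xi$. Put $\tilde v_\xi=0$ outside $\Omega$, and put $\tilde v=0$ if the procedure stops.

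\medskip
\noindent{\it Number of individuals.} By \eqref{cost}, the first round uses at most
\[
\frac{C\Gamma}{\alpha^2\vartheta}\sum_\xi\frac1{\tau_\xi}\le\frac{C\Gamma^3h|\Xi|}{\alpha^2\eta^2}.
\]
The second uses at most $C\Gamma K|\Omega|/(\alpha\eta)^2$. Here $|\Omega|\le(3h+1)K+\min(3hH,|\Xi|)$, and
\[
K\min(3hH,|\Xi|)\le K\sqrt{3hH|\Xi|}\le Ch\sqrt\Gamma\,(K^2+|\Xi|).
\]
This gives the stated bound.

\medskip
\noindent{\it Accuracy.} We use two Chernoff bounds for a sum $\Sigma$ of independent $[0,1]$-valued variables:
\[
\PROB\{\Sigma\ge2\EXP\Sigma+y\}\le e^{-y},\qquad\PROB\{\Sigma\le\EXP\Sigma/2\}\le e^{-\EXP\Sigma/8}.
\]
Call $\xi$ \emph{light} if $|v_\xi|^2<9\vartheta$. Each of the following four events fails with probability at most $\delta/8$.
\begin{enumerate}
\item $\sum_\xi1/\tau_\xi\le3\Gamma|\Xi|$. Apply the first bound, with $y=\Gamma$, to the variables $1/(K\tau_\xi)$. Their means are at most $(1+\log K)/K\le\Gamma/K$.
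\item All measurements, of which there are at most $2|\Xi|$, have the prescribed accuracy.
\item Fewer than $3hH$ points $\xi\notin S_0$ satisfy $\vartheta\tau_\xi\le|v_\xi|^2$. The expected number is at most $\omega^2/\vartheta\le hH$, so the first bound applies with $y=hH$.
\item Whenever $T$ is the set of light points of $S\setminus(S_1\cup\dots\cup S_{3h+1})$, for some $S,S_i\in\Sc$, and $|v|_T^2\ge27\eta^2$, at least $H$ points of $T$ satisfy $9\vartheta\tau_\xi\le|v_\xi|^2$. Indeed, $\PROB\{\tau_\xi\le x\}\ge x-1/K$ for $x\in[0,1]$ and $|T|\le K$. So the expected number is at least $|v|_T^2/(9\vartheta)-1\ge2H$. By the second bound and a union bound, the failure probability is at most $|\Sc|^{3h+2}e^{-H/4}\le(|\Sc|e^{-\Gamma})^{5h}$.
\end{enumerate}
Suppose that all four events occur. By the second, every point with $9\vartheta\tau_\xi\le|v_\xi|^2$ is marked, and every marked point has $\vartheta\tau_\xi\le|v_\xi|^2$. By the third, fewer than $3hH$ marked points lie outside $S_0$. Start from $S_0$ and keep adding members of $\Sc$ that contain at least $H$ uncovered marked points. This ends after at most $3h$ additions, so a suitable union exists and the procedure does not stop.

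Let $\Omega_0$ be the union that the procedure chooses, and let $S\in\Sc$. Points that are not light are marked, so $S\setminus\Omega$ consists of light points of $S\setminus\Omega_0$. Since $S\setminus\Omega_0$ has fewer than $H$ marked points, the fourth event gives $|v|^2_{S\setminus\Omega}<27\eta^2$. Also $|\tilde v-v|^2_{S\cap\Omega}\le\eta^2$. Hence $|\tilde v-v|_S^2\le28\eta^2$.
\end{proof}

We need a smooth function $w:\R^d\to[0,1]$ that equals $1$ on $U_0$, is supported in $U$, and satisfies
\begin{equation}
\label{gevrey}
|\partial_{\bf e}^jw|\le(C_1j^2)^j\quad\mbox{for all unit vectors ${\bf e}$ and all $j\ge1$.}
\end{equation}
A standard construction \citep[Chapter~1]{hormander} is to convolve the indicator of $[-3/4,3/4]^d$ with infinitely many rescaled copies of a smooth probability density, supported in balls of radii $1/(8i^2)$, $i\ge1$. Placing one derivative on each of the first $j$ copies gives \eqref{gevrey}.

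We treat two cases together. In \emph{Case I}, for the loss on $U_0$, let $\chi=w$. In \emph{Case II}, for the loss on $U$, let $\chi=w(\cdot/2)$. In both, $\chi$ is supported in $(-\pi,\pi)^d$ and satisfies \eqref{gevrey}. Define
\[
a_\xi(f)=(2\pi)^{-d/2}\int\chi(x)f(x)e^{-\ii\xi\cdot x}\,dx,\qquad\xi\in\Z^d.
\]
For real $f$ and $f'$, Parseval's identity reads $\sum_\xi\overline{a_\xi(f)}a_\xi(f')=\int\chi^2ff'\,dx$. Let $R=2^J$ and $\Lambda=J+1$, where $J\ge0$ is an integer.

\begin{lemma}
\label{local}
There are a set $\Xi\subset\{\xi\in\Z^d:|\xi|\le R\}$ and subsets $S_f\subset\Xi$, $f\in\M$, of which at most $(CR)^{\nu d^2}$ are distinct, such that for $1\le t\le R$ and $f\in\M$,
\begin{gather*}
\#\{\xi\in\Xi:|\xi|\le t\}\le Ct^s\Lambda^{2d},\qquad\#\{\xi\in S_f:|\xi|\le t\}\le Ct^k\Lambda^{2d},\\
|a(f)|_{\{|\xi|>t\}}\le Ct^{-\beta},\qquad|a(f)|_{\Z^d\setminus S_f}\le CR^{-\beta}.
\end{gather*}
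\end{lemma}

\begin{proof}
The periodic extension of $\chi f$ has bounded H\"older norm. By Jackson's theorem it is uniformly within $Ct^{-\beta}$ of a trigonometric polynomial with frequencies $|\xi|\le t$. This gives the third bound.

Put $j=\lceil(\beta+d)\Lambda\rceil$ and $\rho=eC_1j^2\le C\Lambda^2$. Let $f\in\Hc(V)$ and suppose that ${\rm dist}(\xi,V)\ge\rho$. The function $f$ is constant in the direction ${\bf e}$ of $\xi-P_V\xi$, and $\xi\cdot{\bf e}\ge\rho$. Integrating by parts $j$ times in this direction gives
\[
|a_\xi(f)|\le C(C_1j^2/\rho)^j=Ce^{-j}\le CR^{-\beta-d}.
\]
Together with the third bound, this shows that $a(f)$ has norm at most $CR^{-\beta}$ outside $\{|\xi|\le R,\ {\rm dist}(\xi,V)\le\rho\}$.

Choose $\G'\subset\G$ of size at most $(CR)^{d^2}$ such that every $V\in\G$ has some $V'\in\G'$ with $\|P_V-P_{V'}\|\le1/R$. The set above is then contained in
\[
S(V')=\{\xi\in\Z^d:|\xi|\le R,\ {\rm dist}(\xi,V')\le\rho+1\}.
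\]
For each $f\in\M$ fix a representation as a sum of $\nu$ terms, and let $S_f$ be the union of the corresponding sets $S(V')$. Let $\Xi$ be the union of all the $S(V')$. If $\xi\in S(V')$ and $|\xi|\le t$, then $\xi$ lies within $\rho+1$ of a point of $V'$ of norm at most $t$. Such points are covered by $Ct^k$ unit balls for one subspace, and by $N(t)$ unit balls for all of them. Each ball accounts for at most $C\Lambda^{2d}$ lattice points, which gives the two counts.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The lower bounds follow from Lemma~\ref{lower}(i) and (ii), since $\Hc(V)\subset\M$ for $V\in\G$ and $\Lc_U\ge\Lc_{U_0}$.

For the upper bounds, assume $4\beta\le D$ in Case II. Let $p$ be the Lebesgue density of $\mu$, and put
\[
\langle f,f'\rangle_*=\int\chi^2ff'\,d\mu,\qquad\|f\|_*^2=\langle f,f\rangle_*,\qquad\|f\|_\circ^2=\int\chi^2f^2\,d\lambda.
\]
The norm $\|\cdot\|_\circ$ is known, and by \eqref{dens} the two squared norms agree up to a factor of $\kappa$. In both cases the loss of an estimate $\tilde m$ is at most $\|m-\tilde m\|_*^2$. Let $\Nc\subset\M$ be a finite $R^{-\beta}$-net of $\M$ in the supremum norm on $U$, and let $f^*\in\Nc$ be within $R^{-\beta}$ of $m$. Split $\Xi$ into shells
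\[
\Xi_0=\Xi\cap\{|\xi|\le1\},\qquad\Xi_j=\Xi\cap\{2^{j-1}<|\xi|\le2^j\},\quad1\le j\le J,
\]
ignoring any that are empty.

\medskip
\noindent{\it The estimate.} Put $\gamma=1/(8\kappa^2)$, $\eps_t=(1-\gamma)^{t/2}$ and $\tilde m_0=0$. For $t=0,1,\dots$, and as long as $\eps_t\ge C_2R^{-\beta}$, carry out the following step with fresh individuals. Here $C_2\ge8$ is a large constant, and there are at most $C\Lambda$ steps.

Suppose that $f_0,\dots,f_{t-1}\in\Nc$ were chosen in the earlier steps. For $f\in\Nc$ put $T_f=S_f\cup S_{f_0}\cup\dots\cup S_{f_{t-1}}$. Let
\[
v_\xi=(2\pi)^{-d/2}\,\EXP\bigl[\{Y-\tilde m_t(X)\}\chi(X)e^{-\ii\xi\cdot X}\bigr],
\]
where $\tilde m_t$ is held fixed. Apply Lemma~\ref{search} to all the shells $\Xi_j$ in parallel, with separate groups of individuals. Use the family $\{T_f\cap\Xi_j:f\in\Nc\}$, the values $\omega=\sqrt\kappa\,\eps_t$ and $\delta=R^{-2\beta}\Lambda^{-2}$, and the accuracy
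\[
\eta_j=\begin{cases}c_2\,\eps_t/\Lambda&\mbox{in Case I},\\ c_2\,\eps_t\min(1,2^{j\beta}\eps_t)/\Lambda&\mbox{in Case II},\end{cases}
\]
where $c_2\le1$ is a small constant. This yields a vector $\tilde v$ on $\Xi$. Call $f\in\Nc$ \emph{admissible} if $\|f-\tilde m_t\|_\circ^2\le4\kappa\eps_t^2$. Let $f_t$ maximise
\[
G(f)={\rm Re}\sum_{\xi\in T_f}\overline{a_\xi(f-\tilde m_t)}\,\tilde v_\xi
\]
over the admissible $f$, with an arbitrary choice if there are none. Set
\[
\tilde m_{t+1}=(1-\gamma)\tilde m_t+\gamma f_t.
\]
The final iterate is our estimate. Every iterate is a convex combination of $0$ and members of $\Nc$, and so it is bounded by $\nu L$.

\medskip
\noindent{\it One step.} We show that if $r=m-\tilde m_t$ satisfies $\|r\|_*\le\eps_t$, then $\|m-\tilde m_{t+1}\|_*\le\eps_{t+1}$ with conditional probability at least $1-\Lambda\delta$. Since $v_\xi=a_\xi(rp)$, Parseval's identity gives
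\[
\langle u,r\rangle_*=\sum_{\xi\in\Z^d}\overline{a_\xi(u)}\,v_\xi,\qquad|v|^2=\int\chi^2r^2p^2\,dx\le\kappa\eps_t^2=\omega^2.
\]
So the hypothesis of Lemma~\ref{search} holds on every shell. Assume that its conclusion holds on every shell too. For admissible $f$ and $u=f-\tilde m_t$ we then have
\begin{equation}
\label{Gerr}
|G(f)-\langle u,r\rangle_*|\le6\sum_{j=0}^J\eta_j|a(u)|_{\Xi_j}+\omega\,|a(u)|_{\Z^d\setminus T_f}.
\end{equation}
By Lemma~\ref{local} and convexity, the last term is at most $C\eps_tR^{-\beta}\le C\eps_t^2/C_2$. In Case I, $\chi$ is supported in $U$, so $|a(u)|^2=2^d\|u\|_\circ^2\le C\eps_t^2$. In Case II, Lemma~\ref{local} gives $|a(u)|_{\Xi_j}\le C2^{-j\beta}$. In either case the first term on the right of \eqref{Gerr} is at most $Cc_2\eps_t^2$. These constants do not depend on $t$, $c_2$ or $C_2$. We fix $c_2$ and $C_2$ so that the right-hand side of \eqref{Gerr} is at most $\eps_t^2/16$.

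Since $\|f^*-\tilde m_t\|_*\le\eps_t+R^{-\beta}\le2\eps_t$, the function $f^*$ is admissible. Thus $u=f_t-\tilde m_t$ satisfies
\[
\langle u,r\rangle_*\ge\langle f^*-\tilde m_t,r\rangle_*-\frac{\eps_t^2}8\ge\|r\|_*^2-R^{-\beta}\eps_t-\frac{\eps_t^2}8\ge\|r\|_*^2-\frac{\eps_t^2}4.
\]
It also satisfies $\|u\|_*^2\le4\kappa^2\eps_t^2$. It follows that
\[
\|m-\tilde m_{t+1}\|_*^2=\|r-\gamma u\|_*^2\le(1-2\gamma)\|r\|_*^2+\frac{\gamma\eps_t^2}2+4\kappa^2\gamma^2\eps_t^2\le(1-\gamma)\eps_t^2,
\]
as claimed.

Now $\|m\|_*\le1=\eps_0$. By induction, the final loss is at most $C_2^2R^{-2\beta}$, except on an event of probability at most $C\Lambda^2\delta=CR^{-2\beta}$. The loss is always bounded, so the risk is at most $CR^{-2\beta}$.

\medskip
\noindent{\it Number of individuals.} By Lemma~\ref{local}, on shell $j$ we have $\Gamma\le C\Lambda$ and we may take $K\le C2^{jk}\Lambda^{2d+1}$. Therefore
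\[
|\Xi_j|+K^2\le C\Lambda^{4d+2}(2^{js}+2^{2jk})\le C\Lambda^{4d+2}2^{jD}.
\]
Since $\eps_t\ge R^{-\beta}$, in Case I we have $\omega^2\eta_j^{-4}\le C\Lambda^4R^{2\beta}$. In Case II there is an additional factor of at most $(R/2^j)^{4\beta}\le(R/2^j)^D$. In both cases one application of Lemma~\ref{search} uses at most $C\Lambda^{4d+9}R^{2\beta+D}/\alpha^2$ individuals. The whole procedure uses at most
\[
C_3\Lambda^{4d+11}R^{2\beta+D}/\alpha^2.
\]
Take the largest $J$ for which this does not exceed $n$. If there is no such $J$, then $n\alpha^2$ is bounded and the estimate $0$ suffices. Otherwise $\Lambda\le C\log(n\alpha^2)$ and $R^{-2\beta}\le C\Lambda^{4d+11}\psi_n(D)$, as required.

\medskip
\noindent{\it Known design.} Work in Case I, and apply Lemma~\ref{search} once, to the whole of $\Xi$. Use the bounded functions $F_\xi=(2\pi)^{-d/2}Y\chi(X)e^{-\ii\xi\cdot X}/p(X)$, for which $v=a(m)$. Take $\Sc=\{S_f:f\in\M\}$, $\delta=R^{-2\beta}$ and $\omega=\eta=CR^{-\beta}$; if this exceeds $1$, the estimate $0$ suffices. By Lemma~\ref{local} the hypothesis holds with $S_0=S_m$.

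Let $\tilde m$ minimise $\max_{S\in\Sc}|\tilde v-a(f)|_S$ over $f\in\Nc$. Comparison with $f^*$ shows that, with probability at least $1-\delta$, we have $|a(\tilde m-m)|_S\le CR^{-\beta}$ for all $S\in\Sc$. Use this for $S_m$ and $S_{\tilde m}$, and use Lemma~\ref{local} outside their union. We obtain $\|\tilde m-m\|_*^2\le C|a(\tilde m-m)|^2\le CR^{-2\beta}$. The number of individuals obeys the same bound as before.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{boundary}]
Choose $R$ and $\eps$ as in \eqref{scale}, with $D'=2d$. Let $u$ run over the $M\asymp R^{k-1}$ points of $(2\Z)^{k-1}$ of norm at most $R/4$, and put
\[
f_u(x)=\eps\,\varphi_0\Bigl(Rx_1-u_1,\dots,Rx_{k-1}-u_{k-1},\ R\sum_{j=k}^d(1-x_j)\Bigr).
\]
These functions have disjoint supports. For small $c_0$, their signed sums lie in $\Hc(V)$, where $V$ is spanned by the first $k-1$ coordinate vectors and the sum of the others. Each support meets $U$ in a set of volume at most $CR^{-d}$, and $\int f_u^2\,d\lambda\ge c\,\eps^2R^{-d}$. By Lemma~\ref{kl}, reversing one sign gives a divergence of at most $Cn\alpha^2\eps^2R^{-2d}\le Cc_0^2$. Hence \eqref{assouad} gives the lower bound $c\,\eps^2R^{k-1-d}$, which is of the stated order. For the last assertion, note that $\psi_n(D)=(n\alpha^2)^{-1+D/(2\beta+D)}$ and $d+k-1>\max(d,2k)$.
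\end{proof}

\begin{proof}[Proof of Theorem~\ref{nonint}]
The lower bounds follow from (c) and Lemma~\ref{lower}, applied with $\G=\G_{d,k}$. It remains to prove the upper bounds for $A=U$. Write $\|\cdot\|_\mu$ and $\|\cdot\|_\lambda$ for the $L_2$-norms, and $\|\cdot\|_\infty$ for the supremum norm on $U$.

Take a $2^{-j\beta}$-net of $\F$, and replace each member by its Taylor polynomials of degree $\ell$ on the cubes of level $j$. By (a) and (b), this gives sets $\Nc_j$ of uniformly bounded functions and maps $\pi_j:\F\to\Nc_j$ with
\[
\log|\Nc_j|\le C2^{jk},\qquad\|f-\pi_jf\|_\infty\le C2^{-j\beta}.
\]
Put $\Nc_{-1}=\{0\}$ and $\pi_{-1}f=0$. For $h$ in the span of $\Phi_j$, let $[h]$ be its coefficient vector. It has Euclidean norm $\|h\|_\lambda$, and its entries are at most $2^{-jd/2}\|h\|_\infty$ in modulus. For $f,f'\in\Nc_j\cup\Nc_{j-1}\cup\{0\}$, the data \eqref{mech} give the unbiased estimate
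\[
\tilde\Delta_j(f,f')=\frac1n\sum_{i=1}^n\bigl\{W_{i,j}\cdot[f^2-f'^2]-2Z_{i,j}\cdot[f-f']\bigr\}
\]
of $\Delta(f,f')=\|f-m\|_\mu^2-\|f'-m\|_\mu^2$. We claim that, whenever $|t|\,\|f-f'\|_\infty\le c\,\alpha_j$,
\begin{equation}
\label{mgf}
\log\EXP\,e^{nt\{\tilde\Delta_j(f,f')-\Delta(f,f')\}}\le Cnt^2\bigl(\|f-f'\|_\mu^2+2^{jd}\alpha_j^{-2}\|f-f'\|_\lambda^2\bigr).
\end{equation}
Indeed, each summand consists of a data term and an independent noise term. The data term $(f-f')(X_i)\{(f+f')(X_i)-2Y_i\}$ is at most $C|f-f'|(X_i)$ in modulus. It is handled by $e^x\le1+x+x^2$ for $|x|\le1$. The noise term is a linear combination of Laplace variables. Its coefficients are at most $C\|f-f'\|_\infty/\alpha_j$ in modulus, and their squares add up to at most $C\sigma_j^2\|f-f'\|_\lambda^2$. It is handled by $\EXP e^{x\zeta}=(1-x^2)^{-1}\le e^{2x^2}$ for $|x|\le1/2$. This proves \eqref{mgf}.

Choose $J\ge0$ with $2^J\asymp(n\alpha^2)^{1/(2\beta+d+k)}$.

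\medskip
\noindent{\it Designs satisfying \eqref{dens}.} Send level $J$ only, with $\alpha_J=\alpha$, and let $\tilde m$ minimise $\tilde\Delta_J(f,0)$ over $\Nc_J$. Put $f^*=\pi_Jm$ and
\[
\Sigma=\max_{f\in\Nc_J}\bigl\{\Delta(f,f^*)-\tilde\Delta_J(f,f^*)-\tfrac14\|f-f^*\|_\mu^2\bigr\}.
\]
Take $t=c\,\alpha^22^{-Jd}$ with $c$ small. Then \eqref{dens} and \eqref{mgf} give $\EXP e^{nt\Sigma}\le|\Nc_J|$, and so $\EXP\Sigma\le C2^{J(d+k)}/(n\alpha^2)$. We have $\tilde\Delta_J(\tilde m,f^*)\le0$ and $\|\tilde m-f^*\|_\mu^2\le2\|\tilde m-m\|_\mu^2+2\|f^*-m\|_\mu^2$. Therefore
\[
\EXP\|\tilde m-m\|_\mu^2\le3\|f^*-m\|_\mu^2+2\EXP\Sigma\le C2^{-2J\beta}+\frac{C2^{J(d+k)}}{n\alpha^2}\le C\psi_n(d+k).
\]

\noindent{\it Arbitrary designs.} Suppose that $a=(d+k)/2-\beta>0$. Send levels $0,\dots,J$ with $\alpha_j=\alpha(1-2^{-a/2})2^{-a(J-j)/2}$. For $f\in\F$, the statistic
\[
\tilde\Delta(f)=\sum_{j=0}^J\tilde\Delta_j(\pi_jf,\pi_{j-1}f)
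\]
is unbiased for $\Delta(\pi_Jf,0)$. It depends on $f$ only through $(\pi_0f,\dots,\pi_Jf)$, which takes finitely many values. Let $\tilde m=\pi_J\tilde f$, where $\tilde f$ minimises $\tilde\Delta$.

At level $j$ there are at most $\exp(C2^{jk})$ pairs $(\pi_jf,\pi_{j-1}f)$, and each has $\|\pi_jf-\pi_{j-1}f\|_\infty\le C2^{-j\beta}$. Apply \eqref{mgf} at $\pm t$, where $t=c\,\alpha_j2^{j\beta}2^{j(k-d)/2}n^{-1/2}$; this is permitted because $k\le d$. The maximum over these pairs satisfies
\[
\EXP\max|\tilde\Delta_j-\Delta|\le\frac{C2^{jk}}{nt}+\frac{Ct\,2^{jd-2j\beta}}{\alpha_j^2}\le\frac{C2^{ja}}{\alpha_j\sqrt n}.
\]
The sum of these bounds over $j\le J$ is at most $C2^{Ja}/(\alpha\sqrt n)$. Comparing $\tilde f$ with $m$, we conclude that
\[
\EXP\|\tilde m-m\|_\mu^2\le\|\pi_Jm-m\|_\mu^2+\frac{C2^{Ja}}{\alpha\sqrt n}\le C2^{-2J\beta}\le C\psi_n(d+k).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{class}]
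The lower bounds are contained in Lemma~\ref{lower}. If $g$ is the sign of $\tilde m$, then $|m|\le|m-\tilde m|$ wherever $g\ne g^*$. Hence
\[
\EXP\,\Ec_A(g)\le\EXP\int_A|m-\tilde m|\,d\mu\le\{\EXP\,\Lc_A(m,\tilde m)\}^{1/2},
\]
and the upper bounds follow from Theorems~\ref{main} and~\ref{nonint}.
\end{proof}

\end{document}
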